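\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BS}{{\mathbb S}}
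\newcommand{\bG}{{\bf G}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fso}{{\mathfrak{so}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title[${\rm G}_2$-horospherical manifold]{Recognizing the ${\rm G}_2$-horospherical manifold by a vector bundle of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li proved that the ${\rm G}_2$-horospherical manifold $\bX$ is
determined, among Fano manifolds of Picard number 1, by its variety of minimal
rational tangents (VMRT) at a general point. We give a short proof of their
theorem. On a manifold with this VMRT, the Levi form of the distribution spanned
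by the VMRT has a null bundle of rank 2. By computing degrees on minimal rational
curves, we show that this bundle has exactly eight independent sections, and that
they map the manifold isomorphically onto $\bX \subset \Gr(2,8)$. The proof uses
no Cartan connection, no prolongation of graded Lie algebras and no
Cartan--Fubini type extension theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s.I}

The ground field is $\C$. For a vector space $V$, we write $\BP V$ and
$\Gr(2,V)$ for the varieties of subspaces of dimension 1 and 2. Vector bundles
are algebraic, while sections, connections and trivializations are only required
to be holomorphic.

Let $\bL$ be the simple group of type ${\rm G}_2$. Denote by $V(\omega_1)$ and
$V(\omega_2)$ its fundamental representations, of dimension 7 and 14, and by
$v_1$ and $v_2$ their highest weight vectors. The subject of this paper is the
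orbit closure
$$\bX := \overline{\bL \cdot [v_1+v_2]} \ \subset \ \BP(V(\omega_1) \oplus V(\omega_2)).$$
It is a Fano manifold of dimension 7 and Picard number 1, one of the
horospherical manifolds in Pasquier's classification \cite{Pa}. It is not
homogeneous, but by \cite{PP} it is a specialization of the homogeneous variety
of lines on the 5-dimensional quadric.

Mok \cite{Mk} and Hong--Hwang \cite{HH} showed that a rational homogeneous space
associated to a long simple root is determined, among Fano manifolds of Picard
number 1, by its variety of minimal rational tangents (VMRT, see Definition
\ref{d.VMRT}). Hwang and Li obtained the same conclusion for symplectic
Grassmannians in \cite{HL21}, and then for $\bX$ in Theorem 1.4 of \cite{HL24},
which reads as follows. The VMRT of $\bX$ is taken with respect to its lines.

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of dimension 7 and Picard number 1. Suppose that, for
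some minimal dominating component of rational curves on $X$, the VMRT at a
general point is projectively equivalent to the VMRT of $\bX$ at a general
point. Then $X \cong \bX$.
\end{theorem}

This is the main ingredient in their determination of the smooth specializations
of $\bX$ and of the variety of lines on the 5-dimensional quadric (Theorems 1.5
and 1.6 of \cite{HL24}).

The proof in \cite{HL24} goes through differential geometry. One first shows,
using fundamental forms and the classification of surfaces of minimal degree,
that the VMRT does not degenerate along a general minimal rational curve. This
gives a geometric structure with a non-reductive structure group, whose universal
prolongation was computed by Kim \cite{Kim}. A series of vanishing statements
then allows one to apply the construction of Cartan connections in \cite{HL21}
and to conclude that the structure is flat. Finally one invokes the
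Cartan--Fubini type extension theorem of \cite{HM01}. Hong and Kim \cite{HK}
treat the remaining horospherical manifolds of Picard number 1 by prolongation
methods and Lie algebra cohomology, and refer to \cite{HL24} for $\bX$.

Our goal is to prove Theorem \ref{t.main} without these tools, by writing down
the isomorphism. The VMRT spans a distribution of corank 1 on $X$, whose Levi
form has a null bundle $\sW$ of rank 2. The key result is Theorem
\ref{t.sections}, which says that
$$\dim H^0(\sW) = 8.$$
To prove it, we note that $\sW$ splits as $\sO(1) \oplus \sO$ on minimal
rational curves, so that a global section of $\sW$ is constant modulo $\sO(1)$
along each of them. This is a linear condition on 1-jets. The 1-jets satisfying
it form a vector bundle of nonnegative degree with no positive subbundle on these
curves. Such a bundle is trivial on the curves, and we deduce that it is trivial.
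The eight sections map $X$ to $\Gr(2,8)$. The distribution gives a quadratic form
of rank 7 on $\C^8$, and a linear map between two 8-dimensional spaces which
fails to be bijective gives a spinor. The stabilizer of this spinor is
${\rm G}_2$, and the image of $X$ is $\bX$.

Several ideas come from earlier work. Recognizing a Fano manifold by the sections
of a vector bundle is the method of Mukai \cite{Mu}, and the model of $\bX$ in
$\Gr(2,8)$ is that of \cite{PM} (see also Section 3.5 of \cite{Ma}). Lemma
\ref{l.degree} is a variant of Mok's argument in \cite{Mk} for the constancy of
fundamental forms along minimal rational curves. The use of tangent planes of the
VMRT to control 2-forms goes back to \cite{HM99}. Lemma \ref{l.S} (iii) and the
splitting type of $\sW$ on a general curve appear in \cite{HL24}, and are proved
again here. Proposition \ref{p.trivial} is an analogue, for an incomplete family
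of curves, of a triviality criterion in \cite{AW}. Turning an overdetermined
equation into a connection on a bundle of jets is classical (e.g.\ \cite{BEG}).
No result of \cite{HL24} is used. Apart from textbook material and the
properties of $\bX$ stated above, we rely on the classical facts about
${\rm G}_2$ and spinors recalled in Section \ref{s.model} and on the basic
properties of minimal rational curves in Proposition \ref{p.basic}.

Section \ref{s.model} describes $\bX$ and its VMRT. Section \ref{s.vmrt} proves a
degree estimate, which is applied once in each of the remaining sections. We
construct $\sW$ in Section \ref{s.W}, find its sections in Section
\ref{s.sections}, and prove Theorem \ref{t.main} in Section \ref{s.proof}.

\section{Geometry of $\bX$ and of the surface $\BS$}\label{s.model}

In this section, we collect the linear algebra needed later.

The space $V = V(\omega_1)$ carries an invariant nondegenerate quadratic form,
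and $V(\omega_2)$ is the Lie algebra $\fl \subset \fso(V) = \wedge^2 V$ of $\bL$.
The weights of $V$ are totally ordered, and we may take $v_2 = v_1 \wedge v_1'$,
where $v_1'$ has the second highest weight. The orbit $\bY \subset \Gr(2,V)$ of
the plane $\langle v_1, v_1'\rangle$ is the adjoint variety of $\bL$. It is a
simply connected projective fivefold with canonical bundle $\sO(-3)$. The
stabilizer of $P \in \bY$ has Levi factor ${\rm GL}(P)$, and
$P^{\perp}/P \cong \Sym^2 P^*$ as ${\rm SL}(P)$-modules. The lines on $\bY$
through $P$ have the tangent directions
$h \otimes h^2 \in P^* \otimes (P^{\perp}/P)$ with $h \in P^*$ (see \cite{LM}).

\begin{lemma}\label{l.X}
Let $\bX^o \subset \Gr(2, V \oplus \C)$ be the set of planes which project
isomorphically onto a member of $\bY$.
\begin{itemize}
\item[(i)] The variety $\bX^o$ is simply connected, has canonical bundle
$\sO(-4)$, and is homogeneous under the simply connected group
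$\bG := \bL \ltimes V^*$.
\item[(ii)] The Pl\"ucker embedding identifies $\bX^o$ with a Zariski open subset
of $\bX$.
\end{itemize}
\end{lemma}

\begin{proof}
A point of $\bX^o$ is the graph of a linear form on some $P \in \bY$. So $\bX^o$
is the total space of the dual tautological bundle on $\bY$, which gives (i).
The complement of the zero section is a single $\bL$-orbit. In
$\BP(\wedge^2 V \oplus V)$ this orbit contains $[v_2 + v_1]$, the graph of the
form $v_1 \mapsto 0, \ v_1' \mapsto 1$. Thus the $\bG$-orbit $\bX^o$ has closure
$\bX$.
\end{proof}

A line on $\Gr(2, V \oplus \C)$ through $P \in \bY$ lies on $\bX$ if and only if
it projects to the point $P$ or to a line on $\bY$. The tangent directions of
such lines are $h \otimes (a h^2 + c) \in P^* \otimes (V/P \oplus \C)$ with
$a, c \in \C$. Hence the VMRT of $\bX$ at a point of $\bX^o$ is the following
smooth rational normal scroll.

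\begin{definition}\label{d.S}
Let $e_0, e_1, e_2, e_3, w_0, w_1$ be independent vectors in a 7-dimensional
space $T$. Let $D$ be their span and put $W = \langle w_0, w_1 \rangle$. Set
$$\sigma(t) = \sum_{i=0}^3 t^i e_i, \qquad w(t) = w_0 + t w_1, \qquad
v(t,c) = \sigma(t) + c\, w(t).$$
The surface $\BS \subset \BP T$ is the closure of
$\{[v(t,c)] : (t,c) \in \C^2\}$. It is ruled by the morphism $\BS \to \BP W$,
$[v(t,c)] \mapsto [w(t)]$, and $\BP W$ is the only line on $\BS$ which is not a
ruling. Put $\BS^o = \BS \setminus \BP W$. We call $(t,c)$, for any choice of
vectors giving the same surface, {\em standard coordinates}. Let $F$ be the line
bundle on $\BS$ with fibers $W/\C w(t)$. In standard coordinates, we trivialize
$\sO(1)$ by $v(t,c)$ and $F$ by $w_1$.
\end{definition}

The surface is preserved by the natural action of ${\rm GL}(W)$ and by the
substitutions $\sigma(t) \mapsto \sigma(t) + q(t) w(t)$ with $\deg q \leq 2$.
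So every point of $\BS^o$ is the origin of some standard coordinates. The affine
tangent space at $[v(t,c)]$ is
\begin{equation}\label{e.tangent}
T^1_v = \langle \sigma(t), \ w(t), \ \sigma'(t) + c w_1 \rangle,
\quad \mbox{so that} \quad T^1_v \cap W = \C w(t).
\end{equation}

\begin{lemma}\label{l.S}
\begin{itemize}
\item[(i)] For $k = 0, 1$, the space $H^0(\BS^o, \sO(1) \otimes F^k)$ is spanned
by the monomials $t^i c^j$ with $i + 2j \leq 3+k$. In particular,
$H^0(\BS^o, \sO(1)) = D^*$.
\item[(ii)] The image of the map
$$\Hom(T,W) \to H^0(\BS^o, \sO(1) \otimes F), \qquad
\alpha \mapsto \alpha(v(t,c)) \bmod w(t),$$
is spanned by the eight monomials in {\rm (i)} other than $c^2$. Its kernel $\fa$
has dimension 6. The formula $\alpha(v(t,c)) = g_{\alpha}(t,c)\, w(t)$ defines an
isomorphism
$$\fa / \Hom(T/D, W) \ \cong \ \langle 1, t, t^2, c \rangle, \qquad
\alpha \mapsto g_{\alpha}.$$
No nonzero vector of $T$ is annihilated by all elements of $\fa$.
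\item[(iii)] The antisymmetric forms $\omega$ on $D$ with $\omega(v, T^1_v) = 0$
for all $[v] \in \BS^o$ form a space of dimension at most 1. A nonzero one has
null space $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The surface $\BS^o$ is covered by two copies of $\C^2$, with coordinates $(t,c)$
and $(t^{-1}, c t^{-2})$. An entire function $g(t,c)$ defines a section if and
only if $t^{-3-k} g$ is holomorphic on the second copy. This gives (i).

For (ii), write $\alpha(v) = g_0 w_0 + g_1 w_1$, where $g_0$ and $g_1$ are
arbitrary elements of $D^* = \langle 1, t, t^2, t^3, c, ct \rangle$. The map
sends $\alpha$ to $g_1 - t g_0$, which determines its image and kernel. A vector
annihilated by $\Hom(T/D,W)$ lies in $D$, and the functions $g_{\alpha}$ and
$t g_{\alpha}$ span $D^*$. This gives the last assertion.

In (iii), we have $\omega(\sigma, w) = 0$ and
$\omega(\sigma + cw, \sigma' + c w_1) = 0$ for all $t$ and $c$. Thus
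$$\omega(w, w_1) = 0, \qquad \omega(\sigma, w_1) + \omega(w, \sigma') = 0,
\qquad \omega(\sigma, \sigma') = 0.$$
Differentiating $\omega(\sigma, w) = 0$ gives
$\omega(\sigma, w_1) - \omega(w, \sigma') = 0$. It follows that
$\omega(\sigma, w_1) = 0$, and then that $\omega(D, W) = 0$. Writing
$\omega_{ij} = \omega(e_i, e_j)$, the equation $\omega(\sigma, \sigma') = 0$ reads
$\omega_{01} = \omega_{02} = \omega_{13} = \omega_{23} =
3 \omega_{03} + \omega_{12} = 0$. This proves (iii).
\end{proof}

\begin{notation}\label{n.spin}
Let $V$ be a 7-dimensional space with a nondegenerate quadratic form and let
$\Delta$ be its spin module. It has dimension 8 and carries a nondegenerate
quadratic form for which Clifford multiplication by vectors is skew-adjoint. For
an isotropic subspace $P \subset V$, put
$\Delta_P = \{ \delta \in \Delta : P \cdot \delta = 0\}$. The following facts are
classical (see \cite{Ch}, \cite{Ig} and Lecture 20 of \cite{FH}).
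\begin{itemize}
\item[(a)] The map $\Lambda \mapsto \Delta_{\Lambda}$ is an isomorphism from the
variety of isotropic 3-spaces onto the quadric in $\BP \Delta$. We have
$\Delta_{\Lambda} \perp \Delta_{\Lambda'}$ if and only if
$\Lambda \cap \Lambda' \neq 0$.
\item[(b)] For an isotropic plane $P = \langle u_1, u_2 \rangle$, the space
$\Delta_P$ equals $u_1 u_2 \Delta$ and has dimension 2. The map in (a) sends the
conic of isotropic 3-spaces containing $P$ isomorphically onto $\BP \Delta_P$.
As $P$ varies, $\det \Delta_P$ and $\det P$ form isomorphic line bundles.
\item[(c)] The stabilizer in ${\rm Spin}(V)$ of a non-isotropic spinor is a
simple group of type ${\rm G}_2$, acting on $V$ as on $V(\omega_1)$.
\end{itemize}
\end{notation}

The first part of the next lemma is well known (cf.\ Proposition 2 of \cite{FM}).

\begin{lemma}\label{l.spin}
Let $P \subset V$ be an isotropic plane and let $\delta \neq 0$ be a spinor
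orthogonal to $\Delta_P$.
\begin{itemize}
\item[(i)] If $\delta$ is not isotropic and $\bL$ is its stabilizer, then
$P \in \bY$.
\item[(ii)] If $\delta \in \Delta_{\Lambda}$ for an isotropic 3-space $\Lambda$,
then $P \cap \Lambda \neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (b), we have $u_1 u_2 \delta = 0$. This says that
$u_1 \wedge u_2 \in \fso(V)$ belongs to $\fl$. As an endomorphism of $V$, it has
square zero and image $P$. Complete it to an $\mathfrak{sl}_2$-triple in $\fl$.
The semisimple element of the triple has eigenvalues $1,1,0,0,0,-1,-1$ on $V$,
and $P$ is its 1-eigenspace. After conjugating this element into the dominant
chamber, we get $P = \langle v_1, v_1' \rangle$.

(ii) Suppose that $P \cap \Lambda = 0$. All isotropic vectors of
$\Lambda^{\perp}$ lie in $\Lambda$, so $P \cap \Lambda^{\perp} = 0$ and
$\dim (P^{\perp} \cap \Lambda) = 1$. Then only one isotropic 3-space containing
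$P$ meets $\Lambda$ nontrivially, whereas by (a) and (b) all of them do.
\end{proof}

\section{Minimal rational curves and a degree estimate}\label{s.vmrt}

In this section, we fix the family of curves with which we work and prove an
estimate for the degrees of subbundles defined by it.

\begin{definition}\label{d.VMRT}
Let $\sK$ be an irreducible component of the normalized space of rational curves
on a projective manifold $X$, with universal $\BP^1$-bundle
$\rho: {\rm Univ} \to \sK$ and evaluation morphism $\mu: {\rm Univ} \to X$. It is
a {\em minimal dominating component} if $\sK_x := \mu^{-1}(x)$ is nonempty and
projective for general $x \in X$. Taking tangent directions at $x$ defines a
rational map $\tau_x$ from $\sK_x$ to $\BP T_x X$. The closure $\sC_x$ of its
image is the {\em VMRT} at $x$.
\end{definition}

\begin{proposition}\label{p.basic}
In Definition \ref{d.VMRT}, there is a dense Zariski open subset $X^o \subset X$
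such that the following holds for all $x \in X^o$.
\begin{itemize}
\item[(i)] The members of $\sK$ through $x$ are free. Along them ${\rm Univ}$ is
smooth and $\mu$ is a submersion. The map $\tau_x: \sK_x \to \sC_x$ is the
normalization morphism.
\item[(ii)] If $\tau_x$ is an immersion at a point of $\sK_x$, then the
corresponding map $f: \BP^1 \to X$ is an immersion with
$f^* TX \cong \sO(2) \oplus \sO(1)^p \oplus \sO^{\dim X - p - 1}$, where
$p = \dim \sC_x$. The fiber of $\sO(2) \oplus \sO(1)^p$ at the marked point is
the affine tangent space of the corresponding branch of $\sC_x$.
\end{itemize}
Moreover, a general member of $\sK$ avoids any given subvariety of codimension
at least 2.
\end{proposition}

For the statements on free curves, see Section II.3 of \cite{Ko}. The assertion
on $\tau_x$ in (i) is Theorem 3.4 of \cite{Ke} together with Corollary 1 of
\cite{HM04}. For (ii), see Propositions 1.4 and 2.3 of \cite{Hw01} and
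Proposition 2.7 of \cite{Ar}.

\begin{setup}\label{setup}
From now on, $X$ and $\sK$ are as in Theorem \ref{t.main}. Shrinking $X^o$, we
may assume that $\sC_x \subset \BP T_x X$ is equivalent to $\BS \subset \BP T$
for all $x \in X^o$, and that the corresponding subspaces
$W_x \subset D_x \subset T_x X$ form vector bundles on $X^o$. Since $\BS$ is
smooth, $\tau_x$ identifies $\sK_x$ with $\BS$.

Call a member of $\sK$ {\em good} if it passes through some point of $X^o$ in a
direction belonging to $\BS^o$. The good curves form a dense Zariski open subset
of $\sK$. Let $\sU \subset {\rm Univ}$ be the universal family over it and put
$M = \mu(\sU)$. We keep the names $\rho$ and $\mu$ for the restrictions to $\sU$,
and write $T^{\rho}$ and $T^{\mu}$ for their relative tangent bundles. For
$x \in X^o$, the fiber of $\mu: \sU \to M$ is an open subset of $\BS$ containing
$\BS^o$, on which $(T^{\rho})^*$ restricts to $\sO(1)$.

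We regard a good curve as a fiber $\ell \cong \BP^1$ of $\rho$, and write
$\sV|_{\ell}$ for the pull-back to $\ell$ of a bundle $\sV$. By Proposition
\ref{p.basic},
$$TX|_{\ell} \cong \sO(2) \oplus \sO(1)^2 \oplus \sO^4.$$
Put $T^0 = \sO(2)$, \ $T^1 = \sO(2) \oplus \sO(1)^2$ and $N = TX|_{\ell}/T^0$.
The bundle $T^{\mu}|_{\ell}$ is the kernel of $H^0(\ell, N) \otimes \sO \to N$,
so it is isomorphic to $\sO(-1)^2$.

The set $M$ is Zariski open and contains a complete curve. As $X$ is Fano of
Picard number 1, it follows that $X \setminus M$ has codimension at least 2, that
$M$ is simply connected, and that $\Pic M = \Pic X \cong \Z$. The {\em degree} of
a bundle on $M$ means its degree on good curves. A line bundle of degree 0 is
trivial, and its holomorphic sections are constant.

We will shrink $X^o$ twice more. This replaces $\sU$ and $M$ by open subsets and
does not affect what has been proved before.
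\end{setup}

\begin{lemma}\label{l.degree}
Let $\sV$ be a vector bundle on $M$, let $\sL$ be a line bundle on $\sU$ of
degree $-d$ on good curves, and let $\lambda: \mu^* \sV \to \sL$ be a
homomorphism. For $y \in M$, denote by $\sV'_y$ the kernel of the induced map
$$\lambda_y: \sV_y \to H^0(\mu^{-1}(y), \sL).$$
Assume that there is a finite set $I$ such that, for all $x \in X^o$ and all
standard coordinates, the image of $\lambda_x$ is spanned by the monomials
$t^i c^j$, $(i,j) \in I$, in a suitable trivialization of $\sL$. Put
$$m = \deg \sV + \sum_{(i,j) \in I} (d - i - j).$$
\begin{itemize}
\item[(1)] On each good curve $\ell$, the spaces $\sV'_x$ at general points of
$\ell$ extend to a subbundle $\sV'_{\ell} \subset \sV|_{\ell}$ of degree at
least $m$.
\item[(2)] If $\deg \sV'_{\ell} = m$ for every good curve, then the spaces
$\sV'_y$, $y \in M$, form a subbundle $\sV' \subset \sV$ with
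$\sV'|_{\ell} = \sV'_{\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J^k$ be the bundle on $\sU$ of $k$-jets of sections of $\sL$ along the
fibers of $\mu$, with $J^{-1} = 0$. Taking jets of the sections in the image of
$\lambda_y$ gives a homomorphism $\lambda^k: \mu^* \sV \to J^k$. The kernel of
$J^k \to J^{k-1}$ is $\Sym^k (T^{\mu})^* \otimes \sL$, which restricts to
$\sO(k-d)^{k+1}$ on $\ell$.

Let $\sV^k$ be the kernel of the sheaf homomorphism $\lambda^{k-1}|_{\ell}$. It
is a subbundle of $\sV|_{\ell}$, and $\lambda^k$ induces an injection of sheaves
$$\sV^k/\sV^{k+1} \to \sO(k-d)^{k+1}.$$
Using standard coordinates centered at a general point of $\ell$, we see that the
rank $r_k$ of $\sV^k/\sV^{k+1}$ is the number of $(i,j) \in I$ with $i + j = k$.
Hence $\deg (\sV^k/\sV^{k+1}) \leq r_k (k-d)$, and equality holds only if the
injection is injective on every fiber. Let $n$ be the maximum of $i+j$ on $I$.
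Then $\sV'_{\ell} = \sV^{n+1}$, and summing over $k \leq n$ gives (1).

In (2), all these inequalities are equalities, so $\lambda^n$ has constant rank
on $\sU$. Its kernel is a subbundle of $\mu^* \sV$, whose fiber at a general
point $\nu \in \sU$ is $\sV'_{\mu(\nu)}$. Since $\mu$ is a submersion, continuity
shows that this subbundle is constant along all fibers of $\mu$. So it is the
pull-back of a subbundle $\sV'$ of $\sV$. The fiber of $\sV'$ at any $y \in M$ is
annihilated by $\lambda_y$ and contains $\Ker \lambda_y$, so it equals $\sV'_y$.
\end{proof}

\section{The null bundle of the Levi form}\label{s.W}

In this section, we construct the bundle $\sW$ and give a criterion for a vector
bundle on $M$ to be trivial.

\begin{proposition}\label{p.W}
After shrinking $X^o$, the bundles with fibers $W_x \subset D_x$ extend to
subbundles $\sW \subset \sD \subset TM$ with the following properties.
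\begin{itemize}
\item[(i)] The line bundle $\sQ = TM/\sD$ has degree 1. The Levi form
$\omega: \wedge^2 \sD \to \sQ$ has null space $\sW$ at every point of $M$.
\item[(ii)] For every $y \in M$, the tangent vectors of the good curves through
$y$ span $\sD_y$.
\item[(iii)] On every good curve, $\sW|_{\ell} \cong \sO(1) \oplus \sO$. The
factors $\sO(1)$ form a line subbundle $\sW^+ \subset \mu^* \sW$. For
$x \in X^o$, its fiber at the point $(t,c)$ of $\mu^{-1}(x)$ is $\C w(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
The annihilators of the spaces $D_x$ extend to a saturated invertible subsheaf
$\sQ^{-1} \subset \Omega_X$. This gives a form
$\theta \in H^0(X, \Omega_X \otimes \sQ)$, which has no zero on a general good
curve $\ell$. We have $\deg \sQ \geq 0$ because $TX|_{\ell}$ is nef, and
$\deg \sQ \neq 0$ because $H^0(X, \Omega_X) = 0$. Apply Lemma \ref{l.degree} to
the natural map $\mu^* \Omega_M \to (T^{\rho})^*$. Here $d = 2$ and the monomials
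are $1, t, t^2, t^3, c, ct$, so that
$$m = -4 + (2 + 1 + 0 - 1) + (1 + 0) = -1.$$
Since $\sV'_{\ell} = \sQ^{-1}|_{\ell}$, we obtain $\deg \sQ = 1$.

Where $\theta \neq 0$, put $\sD = \Ker \theta$ and
$\omega = {\rm d}\theta|_{\sD}$. If $\omega$ vanished identically, the formula
$\nabla_{\xi} \theta_0 = \iota_{\xi} {\rm d} \theta_0$, for $\xi \in T^0$ and
local sections $\theta_0$ of $\sQ^{-1}$, would define a connection on
$\sQ^{-1}|_{\ell} \cong \sO(-1)$, which is impossible. Shrink $X^o$ so that
$\omega$ has no zero on it. On a general good curve, $\omega$ annihilates
$T^0 \wedge T^1 \cong \sO(3)^2$, because it takes values in $\sO(1)$. By
continuity and Lemma \ref{l.S} (iii), the null space of $\omega_x$ is $W_x$ for
all $x \in X^o$.

Now consider the global section
$$\pi := \theta \wedge ({\rm d}\theta)^2 \ \in \ H^0(X, \Omega^5_X \otimes \sQ^3)
= H^0(X, \wedge^2 TX \otimes K_X \otimes \sQ^3).$$
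Its value at $x \in X^o$ spans $\wedge^2 W_x$. We claim that $\pi$ has no zero on
any good curve $\ell$. The line bundle $K_X \otimes \sQ^3$ has degree $-1$.
Writing $N = N^+ \oplus N^0$ with $N^+ \cong \sO(1)^2$ and $N^0 \cong \sO^4$,
consider the component of $\pi|_{\ell}$ in the trivial bundle
$(N^+ \otimes N^0)(-1)$. At a point where $\ell$ passes through $X^o$ in a
direction $v = v(t,c)$, we have $w(t) \in T^1_v \setminus \C v$ and
$w_1 \notin T^1_v$ by (\ref{e.tangent}). So this component is nonzero there, and
hence everywhere on $\ell$. This proves the claim.

Consequently, $\theta \neq 0$ and $\omega$ has rank 4 at every point of $M$.
This proves (i), with $\sW$ defined as the null bundle of $\omega$. It also shows
that $\deg \sV'_{\ell} = -1$ on every good curve in the above application of
Lemma \ref{l.degree}. Part (2) of that lemma then gives (ii).

The bundle $\sD/\sW$ has a $\sQ$-valued symplectic form, so it has degree 2.
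Thus $\deg \sW = 4 - 1 - 2 = 1$. On a good curve, $\sW|_{\ell} \to N$ is
generically injective, so $\sW|_{\ell}$ has no factor of degree $\geq 2$. Hence
$\sW|_{\ell} \cong \sO(1) \oplus \sO$. The factor $\sO(1)$ lies in $T^1$, and
(\ref{e.tangent}) gives (iii).
\end{proof}

\begin{corollary}\label{c.W}
\begin{itemize}
\item[(i)] $H^0(M, \Omega_M \otimes \sW) = 0$.
\item[(ii)] Two linearly independent global sections of $\sW$ have independent
values at a general point.
\end{itemize}
\end{corollary}

\begin{proof}
For $k \geq 1$, a homomorphism $\sQ^k \to \sW$ takes values in $\sW^+$ along each
good curve. So its image at $x \in X^o$ lies in $\C w(t)$ for all $t$, and it is
zero.

A homomorphism $TM \to \sW$ annihilates $T^0 \cong \sO(2)$ on each good curve.
It therefore factors through $\sQ$, which gives (i). Sections of $\sW$ extend to
vector fields on $X$, so they are algebraic. If two of them are everywhere
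dependent, they lie in a saturated invertible subsheaf $\sQ^k \subset \sW$. Then
$k \leq 0$ and $\dim H^0(M, \sQ^k) \leq 1$, which gives (ii).
\end{proof}

\begin{proposition}\label{p.trivial}
A vector bundle $\sE$ on $M$ which is trivial on every good curve is trivial.
\end{proposition}

\begin{proof}
We have $\mu^* \sE = \rho^* \rho_* \mu^* \sE$, so local sections of $\sE$ can be
differentiated along good curves. For $x \in X^o$, the derivatives at $x$ of a
local section form an element of $H^0(\BS^o, \sO(1)) \otimes \sE_x$. This space
is $D_x^* \otimes \sE_x$ by Lemma \ref{l.S} (i). We obtain a partial connection
$\sE \to \sD^* \otimes \sE$ over $X^o$. It extends holomorphically to $M$.
Indeed, by Proposition \ref{p.W} (ii), near any point of $M$ there are six local
sections of $\mu$ whose tangent vectors form a frame of $\sD$, and the
derivatives along them are holomorphic.

Extend the partial connection locally to a connection, with curvature $\Theta$.
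Two extensions differ by $\theta_0 \otimes A$, where $\theta_0$ is a local
generator of $\sQ^{-1}$ and $A$ is a section of $\End \sE$. Their curvatures,
restricted to $\sD$, differ by ${\rm d}\theta_0|_{\sD} \otimes A$. So the
restriction of $\Theta$ to the subbundle $\Ker \omega \subset \wedge^2 \sD$ is a
globally defined homomorphism to $\End \sE$. It annihilates
$T^0 \wedge T^1 \cong \sO(3)^2$ on each good curve, because $\End \sE$ is trivial
there. By Lemma \ref{l.S} (iii), it vanishes over $X^o$, hence over $M$. As
$\omega$ has no zero, there is locally a unique extension with
$\Theta|_{\sD} = 0$. These extensions glue to a connection on $M$.

Its curvature annihilates $T^0 \wedge TX|_{\ell}$ on each good curve, because
this bundle is ample. Thus $\Theta(\sD, TM) = 0$, and $\Theta = 0$ since $\sD$
has corank 1. A flat bundle on the simply connected manifold $M$ is trivial.
\end{proof}

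\section{Sections of the null bundle}\label{s.sections}

In this section, we determine $E := H^0(M, \sW)$. Let $J^1 \sW$ be the bundle of
1-jets of sections of $\sW$. It fits into the exact sequence
$$0 \to \Hom(TM, \sW) \to J^1 \sW \to \sW \to 0,$$
so it has degree $(-8 + 7) + 1 = 0$.

\begin{theorem}\label{t.sections}
The space $E$ has dimension 8. After shrinking $X^o$, taking 1-jets identifies
$E \otimes \sO_M$ with a subbundle $\sE \subset J^1 \sW$ containing
$\Hom(\sQ, \sW)$, and for $x \in X^o$ there is an exact sequence
$$0 \to \fa \to \sE_x \to W_x \to 0,$$
where $\fa \subset \Hom(T_x M, W_x)$ is as in Lemma \ref{l.S} {\rm (ii)}.
\end{theorem}

\begin{proof}
The line bundle $\mu^* \sW/\sW^+$ is trivial on good curves. So we can
differentiate along them the class of a local section of $\sW$ modulo $\sW^+$.
This defines a homomorphism
$$\lambda: \mu^* J^1 \sW \to \sL := (T^{\rho})^* \otimes (\mu^* \sW/\sW^+),$$
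to which we apply Lemma \ref{l.degree}, with $d = 2$. Write $\sE_y$ and
$\sE_{\ell}$ for $\sV'_y$ and $\sV'_{\ell}$. Note that $\sE_y$ contains
$\Hom(\sQ_y, \sW_y)$ for every $y \in M$.

For $x \in X^o$, the bundle $\sL$ restricts to $\sO(1) \otimes F$ on $\BS^o$, and
$\lambda_x$ restricts on $\Hom(T_x M, W_x)$ to the map of Lemma \ref{l.S} (ii).
Thus $\sE_x \cap \Hom(T_x M, W_x) = \fa$, and the image of $\lambda_x$ is spanned
by
$$1, \ t, \ t^2, \ t^3, \ t^4, \ c, \ ct, \ ct^2 \quad \mbox{and possibly} \quad c^2.$$
Shrink $X^o$ so that the same alternative holds at all of its points. The
monomial $c^2$ contributes $0$ to $m$, so in either case
$$\deg \sE_{\ell} \ \geq \ m = (2 + 1 + 0 - 1 - 2) + (1 + 0 - 1) = 0,$$
and $\sE_{\ell}$ has rank at least $16 - 9 = 7$.

We claim that $\sE_{\ell}$ has no line subbundle $B$ of positive degree. In the
exact sequence
$$0 \to N^* \otimes \sW|_{\ell} \to (J^1 \sW)|_{\ell} \to J^1(\sW|_{\ell}) \to 0,$$
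the last term is $J^1 \sO(1) \oplus J^1 \sO \cong \sO^3 \oplus \sO(-2)$. So $B$
would lie in $N^* \otimes \sW|_{\ell}$, and then in $N^* \otimes \sW^+$, because
$N^*$ has no positive factor. At a general point of $\ell$, it would be spanned
by an element $\alpha \in \fa$ with image in the line $\sW^+$. Since
$\alpha(v(t,c)) = g_{\alpha}(t,c)\, w(t)$ for all $(t,c)$, this forces
$g_{\alpha} = 0$. Hence $B \subset \Hom(\sQ|_{\ell}, \sW^+) \cong \sO$, a
contradiction.

It follows that $\sE_{\ell}$ is trivial for every good curve. By Lemma
\ref{l.degree} (2), the spaces $\sE_y$ form a subbundle $\sE \subset J^1 \sW$,
and $\sE$ is trivial by Proposition \ref{p.trivial}.

A global section of $\sW$ is constant modulo $\sW^+$ along each good curve, so
its 1-jet is a section of $\sE$. Conversely, a section of $\sE$ equals the 1-jet
of its image in $\sW$, because their difference lies in
$H^0(M, \Omega_M \otimes \sW) = 0$. Therefore $E \otimes \sO_M \cong \sE$. In
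particular $\dim E \geq 7$, so $\sE \to \sW$ is generically surjective by
Corollary \ref{c.W} (ii). Thus $\sE$ has rank $\dim \fa + 2 = 8$, and
$\sE_x \to W_x$ is surjective for all $x \in X^o$.
\end{proof}

\begin{corollary}\label{c.Phi}
The bundle $\sW$ is generated by $E$, so that $\sP := \sW^*$ is a subbundle of
$E^* \otimes \sO_M$ and defines a morphism
$$\Phi: M \to \Gr(2, E^*), \qquad y \mapsto \sP_y.$$
The planes $\sP_y$ along a good curve $\ell$ form a pencil, spanning a 3-space
$\Lambda_{\ell} \subset E^*$. For $x \in X^o$, we have $E^*/\sP_x = \fa^*$, and
the differential ${\rm d}\Phi_x: T_x M \to \Hom(\sP_x, \fa^*)$ is the injective
map
\begin{equation}\label{e.dPhi}
{\rm d}\Phi_x(\xi)(u) = \big( \alpha \mapsto u(\alpha(\xi)) \big).
\end{equation}
\end{corollary}

\begin{proof}
Let $\ell$ pass through $x \in X^o$ in the direction $v(0,0)$. The map
$E \to W_x$ is surjective. An element $\alpha \in \fa$ with $g_{\alpha} = 1$ is
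the 1-jet of a section which vanishes at $x$, but not identically on $\ell$.
Hence $E$ surjects onto the 3-dimensional space $H^0(\ell, \sO(1) \oplus \sO)$.
This gives the first two assertions. The sections vanishing at $x$ are identified
with $\fa$ by their differentials, which gives (\ref{e.dPhi}). Injectivity
follows from Lemma \ref{l.S} (ii).
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

It remains to identify the image of $\Phi$. We use twice the following
consequence of $H^0(M, \sP^*) = E$: for a vector space $Z$, every homomorphism
$\sP \to Z \otimes \sO_M$ is the restriction of a linear map $E^* \to Z$.

\begin{proposition}\label{p.quadric}
There is a symmetric bilinear form $\beta$ on $E^*$, with radical $R$ of
dimension 1, which has the following properties. Put $V = E^*/R$ and denote
images in $V$ by a bar.
\begin{itemize}
\item[(i)] For all $y \in M$, the image $\overline{\sP}_y$ is an isotropic plane.
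\item[(ii)] For $x \in X^o$ and the good curve $\ell$ given by the point $(t,c)$
of $\mu^{-1}(x)$, the image $\overline{\Lambda}_{\ell}$ is an isotropic 3-space
depending only on $t$. This defines an isomorphism from $\BP W_x$ onto the conic
of isotropic 3-spaces containing $\overline{\sP}_x$.
\item[(iii)] For $x \in X^o$, the differential of $y \mapsto \overline{\sP}_y$
at $x$ annihilates $W_x$.
\end{itemize}
\end{proposition}

\begin{proof}
Both $\sQ$ and $\wedge^2 \sW$ have degree 1. Fix an isomorphism between them, so
that $\theta$ takes values in $\wedge^2 \sW$. By contraction and Theorem
\ref{t.sections}, we get an inclusion of vector bundles
$$\sP \cong \Hom(\sQ, \sW) \subset \sE = E \otimes \sO_M.$$
It is the restriction of a linear map $E^* \to E$, which we view as a bilinear
form $\beta$ on $E^*$. Thus for $u \in \sP_y$, the element $\beta(u, \cdot) \in E$
is the section of $\sW$ which vanishes at $y$ and whose differential at $y$ is
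the contraction of $\theta$ with $u$. For local sections $u, u'$ of $\sP$,
regarded as $E^*$-valued functions, this means that
\begin{equation}\label{e.beta}
\beta(u, u') = 0, \qquad
\beta(u, {\rm d}u') = \langle u \wedge u', \theta \rangle.
\end{equation}
Differentiating $\beta(u', u) = 0$ gives
$\beta({\rm d}u', u) = - \beta(u', {\rm d}u) = \langle u \wedge u', \theta \rangle$.
So for $u \in \sP_y$, the sections $\beta(\cdot, u)$ and $\beta(u, \cdot)$ have
the same 1-jet at $y$, and they are equal by Theorem \ref{t.sections}. Since the
planes $\sP_y$ span $E^*$, the form $\beta$ is symmetric. By construction, its
radical $R$ meets each $\sP_y$ trivially, and (\ref{e.beta}) gives (i).

Good curves are tangent to $\sD = \Ker \theta$. So (\ref{e.beta}) shows that
$\beta(\sP_y, \Lambda_{\ell}) = 0$ for all points $y$ of $\ell$. Hence
$\Lambda_{\ell}$ is isotropic.

Fix $x \in X^o$. The space $\sP_x^{\perp}$ is the annihilator of
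$\Hom(\sQ_x, W_x) \subset E$. By Lemma \ref{l.S} (ii),
$$\sP_x^{\perp}/\sP_x = \langle 1, t, t^2, c \rangle^*.$$
Let $z_0, \ldots, z_3$ be the corresponding coordinates on this space. By
(\ref{e.dPhi}), the line $\Lambda_{\ell}/\sP_x$, which is the image of
${\rm d}\Phi_x(v(t,c))$, is spanned by $(1, t, t^2, c)$. These lines are
isotropic, so the quadratic form induced by $\beta$ on $\sP_x^{\perp}/\sP_x$ is a
multiple of $z_0 z_2 - z_1^2$.

This multiple is not zero. Indeed, for a local frame $u_1, u_2$ of $\sP$, the
form $\theta_0 = \beta(u_1, {\rm d}u_2)$ generates $\sQ^{-1}$, and
$${\rm d}\theta_0(\xi, \eta) = \beta({\rm d}u_1(\xi), {\rm d}u_2(\eta))
- \beta({\rm d}u_1(\eta), {\rm d}u_2(\xi)).$$
For $\xi, \eta \in D_x$, the four vectors on the right lie in $\sP_x^{\perp}$ by
(\ref{e.beta}), while ${\rm d}\theta_0$ is nonzero on $D_x$.

The radical of $\sP_x^{\perp}/\sP_x$ is $(\sP_x \oplus R)/\sP_x$. We conclude
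that $\dim R = 1$ and that $R$ maps onto the $z_3$-axis. Then
$\overline{\Lambda}_{\ell}/\overline{\sP}_x$ is spanned by $(1, t, t^2)$, which
proves (ii). Finally, $\alpha(w(t)) = (\partial g_{\alpha}/\partial c)\, w(t)$
for $\alpha \in \fa$. By (\ref{e.dPhi}), the image of ${\rm d}\Phi_x(w(t))$ is
the $z_3$-axis, which proves (iii).
\end{proof}

\begin{proposition}\label{p.spinor}
Let $\Delta$ be the spin module of $V = E^*/R$. There is a non-isotropic spinor
$\delta \in \Delta$ which is orthogonal to $\Delta_{\overline{\sP}_x}$ for all
$x \in X^o$.
\end{proposition}

\begin{proof}
The spaces $\Delta_{\overline{\sP}_y}$ form a subbundle
$\sS \subset \Delta \otimes \sO_M$ of rank 2. Both $\sP$ and $\sS$ have degree
$-1$, by Notation \ref{n.spin} (b). On $\sU$ they have line subbundles $\sP^0$
and $\sS^0$ which are trivial on good curves: $\sP^0$ is the annihilator of
$\sW^+$, and $\sS^0$ has the constant fiber $\Delta_{\overline{\Lambda}_{\ell}}$
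along $\ell$. Apply Lemma \ref{l.degree} to the natural map
$$\lambda: \mu^* \Hom(\sP, \sS) \to \Hom(\sP^0, \mu^* \sS/\sS^0),$$
for which $d = 1$. Over $x \in X^o$, the lines $\sP^0$ and $\sS^0$ depend only on
$t$. By Propositions \ref{p.W} (iii) and \ref{p.quadric} (ii), they identify
$\BP W_x$ with $\BP \sP_x$ and with $\BP \sS_x$. So in suitable bases both are
spanned by $(1,t)$. The image of $\lambda_x$ is then $\langle 1, t, t^2 \rangle$,
and its kernel is spanned by an isomorphism $\sP_x \to \sS_x$.

Thus $\sV'_{\ell}$ is a line bundle of degree at least $m = 0 + (1 + 0 - 1) = 0$.
The determinant gives a nonzero map from its square to
$\Hom(\det \sP, \det \sS)|_{\ell} \cong \sO$, so its degree is 0. By Lemma
\ref{l.degree} (2), we get a line subbundle of $\Hom(\sP, \sS)$ of degree 0, which
is trivial. A generator is a homomorphism $\sP \to \sS$ which is an isomorphism
over $X^o$. It is the restriction of a linear map
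$$\gamma: E^* \to \Delta \quad \mbox{with} \quad
\gamma(\sP_x) = \Delta_{\overline{\sP}_x} \ \mbox{ for all } x \in X^o.$$

If $\gamma$ were bijective, then $\Phi$ would factor on $X^o$ through
$x \mapsto \overline{\sP}_x$. This is impossible by Corollary \ref{c.Phi} and
Proposition \ref{p.quadric} (iii). Since $\dim E^* = \dim \Delta = 8$, there is a
spinor $\delta \neq 0$ orthogonal to the image of $\gamma$.

Suppose that $\delta$ is isotropic. By Lemma \ref{l.spin} (ii), there is a
3-space $\Lambda \subset V$ meeting $\overline{\sP}_x$ nontrivially for all
$x \in X^o$. Its annihilator in $V^* \subset E$ is a 4-dimensional space of
sections of $\sW$, whose values at each $x \in X^o$ lie in a line. This
contradicts Corollary \ref{c.W} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\bL$ be the stabilizer of the spinor in Proposition \ref{p.spinor}. By Lemma
\ref{l.spin} (i), the plane $\overline{\sP}_y$ belongs to $\bY$ for all
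$y \in X^o$, hence for all $y \in M$. Choose a splitting $E^* = V \oplus R$. By
Proposition \ref{p.quadric} (i), we obtain a morphism
$$\Phi: M \to \bX^o$$
between 7-dimensional manifolds. By Corollary \ref{c.Phi}, its Jacobian is a
nonzero section of $K_M \otimes \Phi^* K_{\bX^o}^{-1}$. This line bundle has
degree $-4 + 4 = 0$ by Lemma \ref{l.X}, so $\Phi$ is \'etale.

The vector fields on $\bX^o$ generated by $\bG$ therefore lift to $M$, and they
extend to $X$ by Hartogs' theorem. As $X$ is compact and $\bG$ is simply
connected, they integrate to an action of $\bG$ on $X$. Fix $x \in M$. The
stabilizers of $x$ and of $\Phi(x)$ have the same Lie algebra, and the latter is
connected because $\bX^o$ is simply connected. So
$g \cdot \Phi(x) \mapsto g \cdot x$ is a well-defined holomorphic map
$\Psi: \bX^o \to X$. The composition $\Psi \circ \Phi$ is the identity near $x$,
hence on all of $M$. Thus $\Phi$ is an open embedding of $M$ into $\bX$.

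Its image contains a complete curve and $\bX$ has Picard number 1. So the
complement of $M$ has codimension at least 2 in $\bX$, as it does in $X$. The
Fano manifolds $X$ and $\bX$ then have isomorphic anticanonical rings, and
$X \cong \bX$.
\end{proof}

\end{document}
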